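# The critical groups of Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical (sandpile) group of the Hamming graph $H(n,q)$ for all $n$ and $q$. More generally, we determine the Smith normal form of $L+cI$ for every integer $c$, where $L$ is the Laplacian. This includes the adjacency matrix. The difficult primes are those dividing $q$. At such a prime, the large elementary divisors are given by the slopes of the concave hull of an explicit polygon built from base-$p$ digits. We also obtain the critical groups of all Cartesian powers of star graphs.

## 1. Introduction

The *critical group* $K(G)$ of a connected graph $G$ with Laplacian $L$ is the finite group defined by $\operatorname{coker}L\cong\mathbb Z\oplus K(G)$. The *Smith group* is the cokernel of the adjacency matrix. The *Hamming graph* $H(n,q)$ is the $n$-th Cartesian power of the complete graph $K_q$.

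### Previous results

* **Primes not dividing $q$.** Bai [Ba] found these Sylow subgroups of $K(H(n,q))$ for $q=2$, and Jacobson, Niedermaier and Reiner [JNR] found them for all $q$. Ducey and Jalil [DJ] extended this to all integer matrices in the Bose–Mesner algebra. These papers leave the primes dividing $q$ open.
* **Dimension $n\le2$.** The case $n=1$ is classical. The case $n=2$ is due to Brouwer and van Eijl [BE] and to Berget; see Ducey, Gerhard and Watson [DGW].
* **The hypercube, $q=2$.** Chandler, Sin and Xiang [CSX] found the Smith group. Bai found the number of cyclic factors of the $2$-part of the critical group. Gao, Marx-Kuo, McDonald and Yuen [GMMY] found the $n-1$ largest factors. A recent preprint of Amichis Luengo [AL] announces the whole $2$-part for every $n$. I know that preprint only through its citation in [RS] and could not compare methods. I claim no novelty for the critical group of the hypercube.

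### What is new

Theorem 1 gives the cokernel of $L+cI$ for all $n$, $q$ and $c$, at every prime. To my knowledge, neither the critical group nor the Smith group was previously known in all dimensions for any $q\ge3$.

### Method

One step of our proof resembles the strategy that Archer, Diaz-Lopez, Glass and Louwsma [ADGL] used for star graphs and complete graphs. They pin down the gcd of the minors of each size, one prime at a time, between a divisibility bound valid for all minors and an explicit minor that is a single product. Their answer is obtained by *sorting* a list of valuations.

We use tilting modules for $\mathrm{SL}_2$ to reduce our problem to small matrices where similar bounds apply. Here the two bounds need not agree for every size of minor. They do agree at the corners of a polygon, and convexity supplies the rest. As a result, sorting is replaced by *averaging*.

## 2. Results

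Fix a prime $p$, with valuation $\nu$ and $\nu(0)=\infty$. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. We put $[0,m)=\{0,\dots,m-1\}$, $0^0=1$ and $\mathbb Z_p/p^\infty=\mathbb Z_p$.

**Digits.** Write the base-$p$ expansion of an integer $w\ge1$, omitting zero digits:
$$w=w_0+\dots+w_g,\qquad w_t=a_tp^{i_t},\quad 1\le a_t<p,\quad i_0<\dots<i_g .$$
Put $N=w_g$, $k=i_g$ and $r=2^g$. Let $\varepsilon_t(j)$ be the coefficient of $2^t$ in the binary expansion of $j$. For $0\le j<r$ put
$$s_j=\sum_{t<g}\varepsilon_t(j)\,w_t,\qquad j^*=r-1-j .$$
Then $0=s_0<\dots<s_{r-1}<p^k$ and $w-s_j=N+s_{j^*}$. All this notation depends on $w$.

**Multiplicities.** Put
$$\chi_w(z)=(1+z+\dots+z^{N-1})\sum_{j<r}z^{s_j},$$
and define $\mu(m,i)$ by
$$(1+z)^m=\sum_{0\le i\le m/2}\mu(m,i)\,z^i\chi_{m+1-2i}(z).\tag{1}$$
Since $\chi_w(0)=1$, comparing coefficients determines $\mu(m,0),\mu(m,1),\dots$ in turn. Section 4 shows that (1) holds with nonnegative integers $\mu(m,i)$.

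**Exponents.** Let $c$ and $q\ne0$ be integers divisible by $p$. For $0\le j<r$ put
$$E_j=\nu\left(\binom{w-s_j}{s_j}\frac{\prod_{x=s_j}^{w-1-s_j}(c+qx)}{(w-1-2s_j)!}\right).\tag{2}$$
The infinite terms, if any, form an initial segment. For these put $\widehat E_j=\infty$. Replace the finite terms by the successive slopes $\widehat E_j$ of the least concave majorant of their sequence of partial sums.

Equivalently, start with each finite term in its own block. Merge two adjacent blocks whenever the left one has the smaller average. When no merge is possible, replace each term by the average of its block.

We will prove that the finite $\widehat E_j$ are nonnegative integers. Define
$$C_w(c,q)=\bigoplus_{a=1}^{N-1}(\mathbb Z_p/a)^{r}\ \oplus\ \bigoplus_{j=0}^{r-1}\mathbb Z_p/p^{\widehat E_j}.$$

**Theorem 1.** *Let $n\ge1$, $q\ge2$ and $c\in\mathbb Z$. Let $L$ be the Laplacian of $H(n,q)$, and put $\mathcal C=\operatorname{coker}(L+cI)\otimes\mathbb Z_p$.*

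*(a) If $p\nmid q$, then $\mathcal C\cong\bigoplus_{j=0}^n(\mathbb Z_p/(c+qj))^{\binom nj(q-1)^j}$.*

*(b) If $p\mid q$ and $p\nmid c$, then $\mathcal C=0$.*

*(c) If $p\mid q$ and $p\mid c$, then*
$$\mathcal C\cong\bigoplus_{m=0}^n\ \bigoplus_{0\le i\le m/2}C_{m+1-2i}\bigl(c+q(n-m+i),\,q\bigr)^{\binom nm(q-2)^{n-m}\mu(m,i)} .$$

Taking $c=0$ gives the critical group, and taking $c=-n(q-1)$ gives the Smith group. Part (a) is known and part (b) is immediate. The new statement is (c).

We deduce it from a theorem on the Boolean lattice. Let $B_m$ be the free $\mathbb Z$-module on the subsets of $\{1,\dots,m\}$, graded by cardinality. Let $D$ multiply a subset by its cardinality. Let $U$ send a subset to the sum of its supersets with one more element. Put
$$\Phi_m(c,q)=c+qD-U .$$

**Theorem 2.** *If $c$ and $q\ne0$ are divisible by $p$, then*
$$\operatorname{coker}\Phi_m(c,q)\otimes\mathbb Z_p\cong\bigoplus_{0\le i\le m/2}C_{m+1-2i}(c+qi,\,q)^{\mu(m,i)} .$$

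## 3. Theorem 2 implies Theorem 1

Let $e_1,\dots,e_q$ be the standard basis of $\mathbb Z^q$, and let $\mathbf 1$ be its sum. Another basis consists of
$$x_0=e_1,\qquad x_1=\mathbf 1-qe_1,\qquad e_i-e_1\quad(2\le i\le q-1).$$
The Laplacian of $K_q$ sends $x_0$ to $-x_1$ and multiplies the other basis vectors by $q$. So it is similar over $\mathbb Z$ to $\Phi_1(0,q)\oplus qI_{q-2}$.

The Laplacian of a Cartesian product is the Kronecker sum of the Laplacians of the factors. The $m$-fold Kronecker sum of $\Phi_1(0,q)$ is $\Phi_m(0,q)$. Hence $L+cI$ is similar over $\mathbb Z$ to
$$\bigoplus_{m=0}^n\Phi_m\bigl(c+q(n-m),q\bigr)^{\oplus\binom nm(q-2)^{n-m}}.\tag{3}$$
For $q=2$, a triangular form of this kind appears in [CSX].

If $p\nmid q$, then $\Phi_1(0,q)$ is diagonalizable over $\mathbb Z_p$, which gives (a). In case (b), the matrix (3) is triangular with $p$-adic units on the diagonal. Part (c) follows from (3) and Theorem 2. ∎

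Sections 4–7 prove Theorem 2. Let $\mathbb F=\overline{\mathbb F}_p$, and let $R$ be its ring of Witt vectors. This is a complete discrete valuation ring with uniformizer $p$ and residue field $\mathbb F$. Extending scalars from $\mathbb Z_p$ to $R$ does not change elementary divisors, so we work over $R$.

## 4. A normal form for the Boolean lattice

A *$U$-module* over $R$ or $\mathbb F$ is a graded free module of finite rank with operators $U^{(a)}$ of degree $a$, for $a\ge0$, satisfying
$$U^{(0)}=1,\qquad U^{(a)}U^{(b)}=\tbinom{a+b}{a}U^{(a+b)} .$$
We write $U=U^{(1)}$ and $\mathsf u=\sum_aU^{(a)}$. The Boolean lattice is an example, because $U^{(a)}=U^a/a!$ sends a set to the sum of its supersets with $a$ more elements.

A linear form has *level* $d$ if it vanishes in all degrees other than $d$. Write $j\perp l$ if the binary expansions of $j$ and $l$ have no $1$ in a common position.

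**Definition.** A *$w$-frame* in a $U$-module consists of elements $x_j$ of degree $s_j$ and linear forms $y_l$ of level $w-1-s_l$, for $0\le j,l<r$, such that
$$y_l(\mathsf u\,x_j)=[\,j\perp l\,].$$

**Lemma 3.** *For a $w$-frame, the $Nr\times Nr$ matrix with entries $y_l(U^{(b)}U^{(a)}x_j)$, where $0\le a,b<N$, is invertible. Moreover,*
$$y_l(U^{(a)}x_j)=[\,a=N-1\text{ and }j=l^*\,]\qquad(0\le a<N).\tag{4}$$
*In particular, if the module has rank $Nr$, the $U^{(a)}x_j$ with $a<N$ form a basis, and the $y_lU^{(b)}$ with $b<N$ form a basis of the dual.*

*Proof.* The entry is $\binom{a+b}a$ if $j\perp l$ and $a+b=N-1+s_{l^*}-s_j$. Otherwise it is zero. Since $j\perp l$ implies $j\le l^*$, this proves (4) and shows that the matrix is block triangular. The diagonal blocks, where $j=l^*$, are antidiagonal with entries $\binom{N-1}{a}$. These are units by Lucas' theorem, because the lowest $k$ digits of $N-1$ all equal $p-1$. ∎

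**Proposition 4.** *The $U$-module $B_m\otimes R$ is a direct sum with $\mu(m,i)$ summands of type $i$ for each $0\le i\le m/2$. After its degrees are lowered by $i$, a summand of type $i$ has a $w$-frame and has rank $Nr$, where $w=m+1-2i$.*

We use standard facts about the indecomposable tilting modules $T(d)$ of $\mathrm{SL}_2(\mathbb F)$; see [Do, §§1–2] and [Ja, II.4 and II.E]. Let $V$ be the natural module, and let $[i]$ denote the $i$-th Frobenius twist.

* **(T1)** $V^{\otimes m}$ is a direct sum of modules $T(m-2i)$. For $d<p$ we have $T(d)=\operatorname{Sym}^dV$. For $1\le a<p$, the module $T(p-1+a)$ is a summand of $T(p-1)\otimes T(a)$. Its character is the sum of the Weyl characters of highest weights $p-1+a$ and $p-1-a$.
* **(T2)** (Donkin's formula.) $T(p-1+a+pd)\cong T(p-1+a)\otimes T(d)^{[1]}$ for $0\le a<p$ and $d\ge0$.
* **(T3)** An endomorphism of $V^{\otimes m}$ that commutes with a Borel subgroup commutes with $\mathrm{SL}_2$. These endomorphisms form a space of dimension $\sum_{s\le m/2}f_s^2$, where $f_s=\binom ms-\binom m{s-1}$.

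*Proof of Proposition 4.* Grade $T(d)$ by placing weight $2j-d$ in degree $j$. Define the $U^{(a)}$ by letting $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ act as $\sum_a\xi^aU^{(a)}$. With the same conventions, $V^{\otimes m}=B_m\otimes\mathbb F$.

*Step 1: $T(w-1)$ has a $w$-frame and graded dimension $\chi_w$.*

For $d<p$, the module $T(d)$ has an element $x$ of degree $0$ and a form $y$ of level $d$ with $y(\mathsf ux)=1$.

Now let $1\le a<p$. The module $T(p-1)$ is free over the local Hopf algebra $\mathbb F[U]/(U^p)$. Hence so are $T(p-1)\otimes T(a)$ and its summand $T(p-1+a)$. By (T1), this summand has graded dimension $(1+\dots+z^{p-1})(1+z^a)$. It therefore has free generators $x_0,x_1$ of degrees $0,a$.

A lowest weight vector of weight $-d$ is not killed by $U^{(d)}$, and the top degree is one-dimensional. So we can rescale $x_1$ to arrange that $U^{(p-1)}x_1=U^{(p-1+a)}x_0$. In the basis $\{U^{(b)}x_0,U^{(b)}x_1:b<p\}$, let $y_0$ be the coordinate of $U^{(p-1)}x_1$ and $y_1$ the coordinate of $U^{(p-1)}x_0$. Then
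$$\bigl(y_l(\mathsf ux_j)\bigr)_{l,j\in\{0,1\}}=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$

Let $b_i$ be the $i$-th base-$p$ digit of $w$. Iterating (T2) gives
$$T(w-1)\cong T(b_k-1)^{[k]}\otimes\bigotimes_{i<k}T(p-1+b_i)^{[i]} .$$
The twist $[i]$ multiplies degrees by $p^i$, so the graded dimension is $\chi_w$. The operator $\mathsf u$ is the action of a group element fixed by Frobenius, so it acts as $\mathsf u$ on each factor. Tensor products of the elements and forms chosen above therefore give a $w$-frame.

*Step 2: counting generators.*

By Step 1 and (T1), identity (1) holds with $\mu(m,i)$ equal to the multiplicity of $T(m-2i)$ in $V^{\otimes m}$. Choose a frame in each summand, and extend its forms by zero on the other summands. We obtain families $(x_\alpha)$ and $(y_\alpha)$, where $y_\alpha$ has level $m-\deg x_\alpha$. They satisfy
$$y_\beta(\mathsf ux_\alpha)=J_{\beta\alpha},\tag{5}$$
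where $J$ is a block diagonal $0$–$1$ matrix with blocks $([\,j\perp l\,])$.

For every $w$ we have $s_j\le(w-1)/2<N$. So every $x_\alpha$ has degree at most $m/2$. By Lemma 3, for $s\le m/2$ the degree-$s$ component has one basis vector for each $\alpha$ with $\deg x_\alpha\le s$. Hence exactly $f_s$ of the $x_\alpha$ have degree $s$.

*Step 3: lifting to $R$.*

Regard (5) as a system of equations in the coordinates of elements and forms of the prescribed degrees and levels. There are $(\sum f_s)^2$ equations. The number of unknowns is
$$2\sum_sf_s\binom ms=\Bigl(\sum_sf_s\Bigr)^2+\sum_sf_s^2 .$$
We claim that the Jacobian is surjective at our solution over $\mathbb F$. It suffices to show that its kernel has dimension at most $\sum f_s^2$.

Let $\Gamma$ be the algebra spanned by the $U^{(a)}$. By homogeneity, an element $(\xi_\alpha,\eta_\beta)$ of the kernel satisfies
$$y_\beta(\gamma\xi_\alpha)=-\eta_\beta(\gamma x_\alpha)\qquad\text{for all }\alpha,\beta\text{ and all }\gamma\in\Gamma .$$
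The elements $\gamma x_\alpha$ span $V^{\otimes m}$, so $\xi$ determines $\eta$.

Suppose that $\sum\gamma_\alpha x_\alpha=0$ with $\gamma_\alpha\in\Gamma$. Then every form $y_\beta\gamma$ kills $\sum\gamma_\alpha\xi_\alpha$. These forms span the dual, so $\sum\gamma_\alpha\xi_\alpha=0$. Thus $x_\alpha\mapsto\xi_\alpha$ extends to a degree-preserving $\Gamma$-linear endomorphism. Such an endomorphism commutes with the upper triangular Borel subgroup, so (T3) proves the claim.

By Hensel's lemma, the solution lifts to a solution of (5) in $B_m\otimes R$.

*Step 4: splitting.*

For each block of $J$, take the span of the lifted vectors $U^{(a)}x_\alpha$, with $\alpha$ in that block and $a$ less than its value of $N$. By Nakayama's lemma these vectors together form a basis, so $B_m\otimes R$ is the direct sum of the spans.

By (5) and Lemma 3, each span is the common kernel of all forms $y_\beta U^{(b)}$ with $b\ge0$ and $\beta$ in another block. It is therefore stable under every $U^{(a)}$. The lifted elements and forms give its frame. ∎

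## 5. Reduction to an $r\times r$ matrix

**Proposition 5.** *Let $T$ be a $U$-module over $R$ of rank $Nr$ with a $w$-frame. Let $d_0,\dots,d_{w-1}$ be nonzero elements of $pR$, and let $\Phi$ act in degree $i$ as $d_i-U$. Define the $r\times r$ matrix $Z$ by*
$$Z_{lj}=[\,j\perp l\,]\ \frac{(w-1-s_j-s_l)!}{d_{s_j}d_{s_j+1}\cdots d_{w-1-s_l}} .$$
*Then $Z$ is nonsingular, $Z^{-1}$ has entries in $R$, and*
$$\operatorname{coker}\Phi\cong\bigoplus_{a=1}^{N-1}(R/a)^r\oplus\operatorname{coker}Z^{-1}.$$

*Proof.* Put $e_{j,a}=U^{(a)}x_j$ for $0\le a\le N$. Those with $a<N$ form a basis of $T$, and they satisfy
$$\Phi e_{j,a}=d_{s_j+a}\,e_{j,a}-(a+1)\,e_{j,a+1}.$$
Let $X:R^r\to T$ and $Y:T\to R^r$ be given by the $x_j$ and the $y_l$. By (4), $Y$ is onto, and $\ker Y$ is spanned by the $e_{j,a}$ with $a<N-1$.

Fix $j$ and $1\le a\le N$. Put $a'=a-p^{\nu(a)}$ and
$$\gamma_b=\prod_{i=b+1}^{a-1}\frac{d_{s_j+i}}{i}\quad(a'\le b<a),\qquad f_{j,a}=e_{j,a}-\frac{\gamma_{a'}d_{s_j+a'}}{a}\,e_{j,a'} .$$
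For $a'<i<a$ we have $\nu(i)=\nu(a-i)$. So the denominator of $\gamma_b$ has valuation $\nu((a-1-b)!)\le a-1-b$. Likewise, the denominator of $\gamma_{a'}d_{s_j+a'}/a$ has valuation $\nu((a-a')!)\le a-a'$. Each $d_i$ is divisible by $p$, so all these coefficients lie in $R$.

A telescoping sum gives
$$\Phi\Bigl(\sum_{b=a'}^{a-1}\gamma_be_{j,b}\Bigr)=-a\,f_{j,a}.$$
Since $\gamma_{a-1}=1$, the vectors in parentheses form a basis of $T$, and those with $a<N$ form a basis of $\ker Y$.

Let $T'$ be the span of the $f_{j,a}$ with $1\le a<N$. These vectors and the $x_j$ form a basis of $T$. So $T=XR^r\oplus T'$. Let $\pi:T\to R^r$ be the projection with kernel $T'$ and $\pi X=I$.

Since $\nu(a)\le k=\nu(N)$ for $1\le a<N$, we have
$$\Phi(\ker Y)=\bigoplus_{j}\bigoplus_{a=1}^{N-1}R\,af_{j,a}\ \supseteq\ NT' .$$
The remaining generators $Nf_{j,N}$ of $\Phi T$ have their $T'$-components in $NT'$. Therefore
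$$\operatorname{coker}\Phi\cong T'/\Phi(\ker Y)\ \oplus\ R^r/\pi\Phi T .$$
The first summand is $\bigoplus_a(R/a)^r$. The map $\pi\Phi$ kills $\ker Y$, so $\pi\Phi=WY$ for some matrix $W$ over $R$. The second summand is $\operatorname{coker}W$.

Over the fraction field, $WY\Phi^{-1}X=\pi X=I$. Finally,
$$\Phi^{-1}x_j=\sum_{\ell=0}^{w-1-s_j}\frac{\ell!\;U^{(\ell)}x_j}{d_{s_j}\cdots d_{s_j+\ell}},$$
so $Y\Phi^{-1}X=Z$. Hence $W=Z^{-1}$. ∎

## 6. The determinantal divisors of $Z$

In this section $d_x=c+qx$, where $c$ and $q\neq0$ are divisible by $p$. We assume that $d_x\ne0$ for $0\le x<w$. The letter $m$ now denotes the size of a minor.

For $0\le x\le w$ and $0\le t<g$, put
$$\Pi(x)=\nu\Bigl(\frac{d_0\cdots d_{x-1}}{x!}\Bigr),\qquad h_t=i_{t+1}-i_t,\qquad\|m\|_t=\operatorname{dist}(m,2^{t+1}\mathbb Z).$$

Suppose that $j\perp l$. Then $w-s_j-s_l$ is the sum of the $w_t$ used by neither $j$ nor $l$. Adding it to $s_j$ causes no carries, so
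$$\nu\bigl((w-s_j-s_l)!\bigr)=\nu\bigl((w-s_l)!\bigr)-\nu(s_j!).$$
Let $t_0\le g$ be the least unused index. Then $\nu(w-s_j-s_l)=i_{t_0}$. For $t<g$, we have $j\equiv l^*\pmod{2^{t+1}}$ exactly when $t<t_0$. Hence
$$\nu(Z_{lj})=\Pi(s_j)-\Pi(N+s_{l^*})-k+\sum_{t<g}h_t\,[\,j\not\equiv l^*\bmod 2^{t+1}\,].\tag{6}$$
Note that $l^*\equiv-1-l\pmod{2^{t+1}}$.

### 6.1 Explicit minors

Let $F(m)$ be the valuation of the minor of $Z$ with rows and columns in $[0,m)$.

**Lemma 6.** *For $0\le m\le r$,*
$$F(m)=\sum_{j<m}\bigl(\Pi(s_j)-\Pi(N+s_{j^*})-k\bigr)+\sum_{t<g}h_t\|m\|_t=-\sum_{j<m}E_j .$$

*Proof.* For a permutation $\sigma$ of $[0,m)$, let $M_t(\sigma)$ count the $j$ with $2^{t+1}\nmid j+\sigma(j)+1$. Let $c_x$ count the elements of $[0,m)$ in the class $x$ modulo $2^{t+1}$. Then
$$M_t(\sigma)\ge\sum_{x\bmod2^{t+1}}\max(0,\,c_x-c_{-1-x})=\|m\|_t .$$

We claim that exactly one $\sigma$ attains equality for all $t<g$, and that it satisfies $j\perp\sigma(j)$ for all $j$. This permutation is familiar from Hankel determinants of Catalan numbers modulo $2$; see [Ci].

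The claim is clear for $m\le1$. Otherwise, choose $u$ with $2^u<m\le2^{u+1}$ and put $m'=2^{u+1}-m$. For $t>u$ equality is automatic, both for $m$ and for $m'$. Equality for $t=u$ holds exactly when
$$\sigma(j)=2^{u+1}-1-j\qquad(m'\le j<m),$$
and these pairs satisfy $j\perp\sigma(j)$. Such a $\sigma$ restricts to a permutation $\sigma'$ of $[0,m')$. For $t\le u$ we have $M_t(\sigma)=M_t(\sigma')$ and $\|m\|_t=\|m'\|_t$. The claim follows by induction.

By (6), exactly one term in the expansion of the minor has least valuation. This proves the first equality.

For the second, fix $j$ and write $s=s_j$. By Kummer's theorem, $\nu\binom{w-s}{s}$ counts the $u\ge1$ with $(w-s)\bmod p^u<s\bmod p^u$. No $u\le i_0$ or $u>k$ is counted. For $i_t<u\le i_{t+1}$, the two residues are complementary subsums of $w_0+\dots+w_t$, and the larger one contains $w_t$. Thus
$$\nu\tbinom{w-s}{s}=\sum_th_t\varepsilon_t(j).$$
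We also have $\|j+1\|_t-\|j\|_t=1-2\varepsilon_t(j)$ and $\sum_th_t=k-i_0$. Therefore
$$F(j+1)-F(j)=-\nu(d_s\cdots d_{w-1-s})+\nu\Bigl(\frac{(w-s)!}{s!}\Bigr)-i_0-2\nu\binom{w-s}s .$$
Since $\nu(w-2s)=i_0$, this equals $-E_j$. ∎

### 6.2 The shape of $\Pi$

A nondecreasing function $f$ on an integer interval *jumps at* $m$ if $f(m-1)<f(m)$. Functions on $[0,2^{t+1})$ are extended periodically to $\mathbb Z$ when needed.

**Lemma 7.** *There are*

* *positive integers $\theta_t$ and nondecreasing functions $\varphi_t:[0,2^{t+1})\to\{0,\dots,h_t\}$, for $t<g$,*
* *integers $1\le\tau_t\le2^t$, for $t\le g$, and*
* *nondecreasing functions $\omega,\omega':[0,r)\to\mathbb Z$,*

*such that, with $\psi=\sum_{t<g}(\theta_t\varepsilon_t+\varphi_t)$,*
$$\Pi(s_j)=\psi(j)+\omega(j),\qquad\Pi(N+s_j)=\psi(j)+\omega'(j),$$
*and the following hold.*

*(a) $\tau_{t+1}$ and every jump of $\varphi_t$ are congruent to $0$ or $\tau_t$ modulo $2^t$.*

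*(b) If $\tau_{t+1}<2^{t+1}$, then $\varphi_t$ jumps by $h_t$ at $\tau_{t+1}$.*

*(c) $\omega$ and $\omega'$ can jump only at $\tau_g$.*

*(d) Either $\theta_t\ge\sum_{t'<t}\theta_{t'}$ for all $t$, or all $\varphi_t$ vanish and $\theta_t\ge\sum_{t'<t}(\theta_{t'}-1)$ for all $t$.*

*Proof. Case 1: $\nu(c)<\nu(q)$.* Put $e=\nu(c)\ge1$. Then $\Pi(x)=ex-\nu(x!)$, which is additive on sums without carries. Take
$$\theta_t=\Pi(w_t),\quad\varphi_t=0,\quad\tau_t=2^t,\quad\omega=0,\quad\omega'=\Pi(N).$$
Properties (a)–(c) are clear. With $e'=e-\frac1{p-1}\ge0$, Legendre's formula gives $\theta_t=e'w_t+\frac{a_t}{p-1}>0$. Hence
$$\sum_{t'<t}(\theta_{t'}-1)\le e'\sum_{t'<t}w_{t'}\le\theta_t ,$$
which is (d).

*Case 2: $\nu(c)\ge\nu(q)$.* Put $e=\nu(q)$ and $b=-c/q\in\mathbb Z_p$. Let $b_u\in[0,p^u)$ be the residue of $b$ modulo $p^u$. We have $\nu(d_x)=e+\nu(x-b)$. Counting the elements of $[0,x)$ congruent to $b$ modulo each $p^u$ gives
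$$\Pi(x)=ex+\#\{u\ge1:\ b_u<(x\bmod p^u)\}.$$
For $x=s_j$ or $x=N+s_j$, the residue $x\bmod p^u$ equals

* $0$, if $u\le i_0$;
* $s_{j\bmod2^{t+1}}$, if $i_t<u\le i_{t+1}$;
* $x$, if $u>k$.

So the formulas for $\Pi$ hold with $\theta_t=ew_t$ and
$$\begin{aligned}\varphi_t(j)&=\#\{u:\ i_t<u\le i_{t+1},\ b_u<s_j\}\qquad(0\le j<2^{t+1}),\\ \omega(j)&=\#\{u>k:\ b_u<s_j\},\\ \omega'(j)&=eN+\#\{u>k:\ b_u<N+s_j\}.\end{aligned}$$
These counts are finite because $b\notin[0,w)$. The first alternative in (d) holds. Put
$$\tau_t=\#\{j<2^t:\ s_j\le b_{i_t}\}.$$

For $i_t<u\le i_{t+1}$, write $b_u=b_{i_t}+yp^{i_t}$. For $j<2^t$ we have $s_j<p^{i_t}$ and $s_{2^t+j}=a_tp^{i_t}+s_j$. Hence
$$\#\{j<2^{t+1}:s_j\le b_u\}=\begin{cases}\tau_t&y=0,\\2^t&0<y<a_t,\\2^t+\tau_t&y=a_t,\\2^{t+1}&y>a_t.\end{cases}$$
This proves (a).

If $\tau_{t+1}<2^{t+1}$, then $b_{i_{t+1}}<p^{i_t+1}$. So the $h_t$ residues $b_u$ with $i_t<u\le i_{t+1}$ coincide, which proves (b).

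For $u>k$, write $b_u=b_k+yp^k$. The condition $b_u<s_j$ can depend on $j$ only if $y=0$. The condition $b_u<N+s_j$ can depend on $j$ only if $y=a_g$. In each of these cases the condition says $j\ge\tau_g$. This proves (c). ∎

### 6.3 A bound for all minors

The next lemma lets us bound the last sum in (6) from below by a function of the row plus a function of the column, while keeping monotonicity.

**Lemma 8.** *For $t<g$ there are integers $0\le n_t\le2^t$ and functions $\kappa_t:\mathbb Z\to\{0,\dots,h_t\}$ of period $2^{t+1}$ such that:*

*(i) $\kappa_t(j)=0$ and $\kappa_t(-1-j)=h_t$ for $0\le j<n_t$;*

*(ii) $\rho=\psi-\sum_t\kappa_t$ is nondecreasing on $[0,r)$;*

*(iii) if $m=\tau_g$ or $\rho$ jumps at $m$, then $\|m\|_t\le n_t$ for all $t<g$.*

*Proof.* We construct $n_t$ and $\kappa_t$ for $t=0,1,\dots$ in turn. Call $m$ *$t$-good* if $\|m\|_{t'}\le n_{t'}$ for all $t'<t$. This depends only on $m\bmod2^t$, and $0$ is $t$-good. Put
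$$\rho_t=\sum_{t'<t}(\theta_{t'}\varepsilon_{t'}+\varphi_{t'}-\kappa_{t'}),\qquad\Omega_t=\rho_t(2^t-1)-\rho_t(0).$$
The function $\rho_t$ has period $2^t$. We maintain three properties, all trivial for $t=0$:

1. $\rho_t$ is nondecreasing on $[0,2^t)$, and its jumps there are $t$-good.
2. $\tau_t$ is $t$-good.
3. $\Omega_t\le\sum_{t'<t}\theta_{t'}$. If all the functions $\varphi_{t'}$ vanish, then $\Omega_t\le\sum_{t'<t}(\theta_{t'}-1)$.

Assume them for some $t<g$. By Lemma 7(d), $\Omega_t\le\theta_t$. So $\rho_t+\theta_t\varepsilon_t$ is nondecreasing on $[0,2^{t+1})$, and hence so is
$$\tilde\rho=\rho_t+\theta_t\varepsilon_t+\varphi_t .$$
By Lemma 7(a), $\tau_{t+1}$ and all jumps of $\tilde\rho$ are $t$-good.

The intervals
$$I_j=[\tilde\rho(j),\ \tilde\rho(2^{t+1}-1-j)]\qquad(0\le j<2^t)$$
satisfy $I_0\supseteq I_1\supseteq\cdots$. Let $n_t$ be the number of them of length at least $h_t$. Because they are nested, there is an integer $M$ such that $[M,M+h_t]$ lies in $I_j$ for $j<n_t$ and contains $I_j$ for $j\ge n_t$. Define
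$$\kappa_t=\min\bigl(h_t,\ \max(0,\tilde\rho-M)\bigr).$$
Then (i) holds. We check the three properties for $t+1$.

*Property 1.* The function $\rho_{t+1}=\tilde\rho-\kappa_t$ is a nondecreasing function of $\tilde\rho$. So it is nondecreasing, and it jumps only where $\tilde\rho$ does. It equals $M$ for $n_t\le j<2^{t+1}-n_t$. Hence each of its jumps $m$ also satisfies $\|m\|_t\le n_t$.

*Property 2.* This is clear if $\tau_{t+1}=2^{t+1}$. Otherwise, Lemma 7(b) shows that $\tilde\rho$ jumps by at least $h_t$ at $\tau_{t+1}$. So $I_j$ has length at least $h_t$ for $j=\|\tau_{t+1}\|_t-1$. This gives $\|\tau_{t+1}\|_t\le n_t$.

*Property 3.* We have $\Omega_{t+1}=\max(0,|I_0|-h_t)$ and $|I_0|\le\Omega_t+\theta_t+h_t$. So $\Omega_{t+1}\le\Omega_t+\theta_t$. If $\varphi_t=0$, then $|I_0|=\Omega_t+\theta_t$. Since $h_t,\theta_t\ge1$, in that case $\Omega_{t+1}\le\Omega_t+\theta_t-1$.

At $t=g$, properties 1 and 2 give (ii) and (iii). ∎

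**Proposition 9.** *The Smith normal form of $Z^{-1}$ has diagonal entries $p^{\widehat E_j}$, for $0\le j<r$.*

*Proof.* Let $\Delta(m)$ be the least valuation of an $m\times m$ minor of $Z$, with $\Delta(0)=0$. Its increments are the exponents in the Smith normal form of $Z$, in nondecreasing order; negative exponents are allowed. So $\Delta$ is convex. Clearly $\Delta\le F$.

Put
$$\alpha(j)=\rho(j)+\omega(j),\qquad\beta(l)=-\rho(l^*)-\omega'(l^*)-k .$$
Both functions are nondecreasing. For each $t$,
$$\kappa_t(j)-\kappa_t(l^*)+h_t\,[\,j\not\equiv l^*\bmod2^{t+1}\,]\ge0 .$$
So (6) and Lemma 7 give $\nu(Z_{lj})\ge\alpha(j)+\beta(l)$ when $j\perp l$. The other entries of $Z$ are zero. Hence
$$\Delta(m)\ge G(m):=\sum_{j<m}\bigl(\alpha(j)+\beta(j)\bigr),$$
and $G$ is convex.

By Lemma 6,
$$F(m)-G(m)=\sum_{t<g}\Bigl(h_t\|m\|_t-\sum_{j<m}\bigl(\kappa_t(-1-j)-\kappa_t(j)\bigr)\Bigr).$$
The summand of the inner sum has period $2^{t+1}$ and changes sign under $j\mapsto-1-j$. So the inner sum is unchanged when $m$ is replaced by $\|m\|_t$. By Lemma 8(i), it follows that $F(m)=G(m)$ whenever
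$$\|m\|_t\le n_t\quad\text{for all }t<g.\tag{7}$$

Condition (7) holds for $m=0$ and is invariant under $m\mapsto r-m$. If the slope of $G$ changes at $m$, then $\rho+\omega$ jumps at $m$ or $\rho+\omega'$ jumps at $r-m$. In either case (7) holds, by Lemmas 7(c) and 8(iii).

Thus $G=F$ at both endpoints and at every corner of $G$. Every convex function below $F$ is therefore below $G$. Since $G\le\Delta\le F$, we conclude that $\Delta=G$ and that this is the greatest convex minorant of $F$. By Lemma 6, its slopes are the $-\widehat E_j$. Inverting $Z$ changes their signs. ∎

## 7. Proof of Theorem 2

The operator $\Phi_m(c,q)$ preserves the summands in Proposition 4. Lowering degrees by $i$ replaces $c$ by $c+qi$. So it suffices to show that $c+qD-U$ has cokernel $C_w(c,q)\otimes R$ on any $U$-module of rank $Nr$ with a $w$-frame.

If $c+qx\ne0$ for $0\le x<w$, this follows from Propositions 5 and 9. They also show that the $\widehat E_j$ are nonnegative integers.

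Otherwise, replace $c$ by $c+p^M$ with $M$ large. The finite $E_j$ do not change, and each infinite one becomes $M+O(1)$. For large $M$, the averaging never merges these two groups of terms. So the finite $\widehat E_j$ do not change, and the others tend to infinity with $M$.

For fixed $M'$ and all $M\ge M'$, the original and perturbed operators agree modulo $p^{M'}$. Letting $M$ grow shows that the original cokernel and $C_w(c,q)\otimes R$ have isomorphic quotients modulo $p^{M'}$. This holds for every $M'$, and these quotients determine a finitely generated $R$-module. ∎

## 8. Examples and consequences

**Dimension two.** Theorem 1 gives
$$K(H(2,q))\cong(\mathbb Z/2q)^{(q-2)^2+1}\oplus(\mathbb Z/2q^2)^{2(q-2)},$$
in agreement with [DGW].

**Dimension three.** Put $\epsilon=\gcd(2,q)$. Assembling all primes gives
$$K(H(3,q))\cong\mathbb Z/2\oplus\mathbb Z/2q^2\oplus(\mathbb Z/3q)^{(q-2)^3}\oplus(\mathbb Z/6q^2)^{3(q-2)^2+1}\oplus\bigl(\mathbb Z/2\epsilon q\oplus\mathbb Z/(6q^3/\epsilon)\bigr)^{3(q-2)} .$$

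**Ternary Hamming graphs.** The table lists the multiplicities of the cyclic factors in the Sylow $3$-subgroup of $K(H(n,3))$. The orders agree with the matrix-tree theorem.

| $n$ | $\mathbb Z/3$ | $\mathbb Z/9$ | $\mathbb Z/27$ | $\mathbb Z/81$ | $\mathbb Z/243$ | order |
|---|---|---|---|---|---|---|
| 3 | 3 | 2 | 4 | 3 | 0 | $3^{31}$ |
| 4 | 2 | 7 | 8 | 17 | 0 | $3^{108}$ |
| 5 | 12 | 10 | 16 | 53 | 5 | $3^{317}$ |

Averaging is needed in higher dimensions. For $p=3$, the module $C_{10}(3,3)$ occurs in $K(H(10,3))$. It has $(E_0,E_1)=(10,12)$, so
$$C_{10}(3,3)=(\mathbb Z/3)^4\oplus(\mathbb Z/3^{11})^2 .$$

Allowing an arbitrary shift $c$ settles two further families.

**Corollary 10.** *Let $G=H(n_1,q_1)\,\square\cdots\square\,H(n_s,q_s)$ with $q_1,\dots,q_s$ pairwise coprime. Given $p$, order the factors so that $p\nmid q_2\cdots q_s$. Then*
$$\operatorname{coker}L_G\otimes\mathbb Z_p\cong\bigoplus_\lambda\operatorname{coker}\bigl(L_{H(n_1,q_1)}+\lambda I\bigr)\otimes\mathbb Z_p,$$
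*where $\lambda$ runs with multiplicity over the Laplacian eigenvalues of the product of the other factors. So Theorem 1 determines $K(G)$.*

*Proof.* By Section 3, the Laplacians of the other factors are diagonalizable over $\mathbb Z_p$, with integer eigenvalues. ∎

Products of complete graphs whose sizes are distinct but share a prime factor are not covered at that prime.

**Corollary 11.** *Let $L$ be the Laplacian of the $n$-th Cartesian power of the star with $d\ge2$ leaves. If $p\nmid d(d+1)$, then $L$ is diagonalizable over $\mathbb Z_p$. Otherwise $L$ is similar over $\mathbb Z_p$ to*
$$\bigoplus_{m=0}^n\Phi_m(n-m,\,d+1)^{\oplus\binom nm(d-1)^{n-m}}\qquad\text{if }p\mid d+1,$$
$$\bigoplus_{0\le m\le a\le n}\Phi_m(a,\,d)^{\oplus\binom na\binom am(d-2)^{a-m}}\qquad\text{if }p\mid d .$$
*Blocks whose first argument is prime to $p$ are invertible, and Theorem 2 gives the cokernels of the others. This determines the critical group. The case $d=2$ is the grid $3\times\dots\times3$.*

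*Proof.* The Laplacian $L_1$ of the star has eigenvalues $0$, $1$ and $d+1$, with multiplicities $1$, $d-1$ and $1$. The module $\mathbb Z_p^{d+1}$ splits according to their residue classes modulo $p$. This settles the case $p\nmid d(d+1)$.

If $p\mid d+1$, consider $L_1$ on the summand belonging to $\{0,d+1\}$. It is nonzero modulo $p$, because $L_1$ has rank $d$ modulo $p$. If $p\mid d$, consider $L_1-I$ on the summand belonging to $\{1,d+1\}$. It is nonzero modulo $p$, because $L_1-I$ has rank $2$ modulo $p$ and the other summand has rank $1$.

In both cases the operator has rank one. So it has the form $x\mapsto f(x)y$, where $f$ and $y$ are nonzero modulo $p$. Its trace $q=f(y)$ is $d+1$ or $d$ respectively, and is divisible by $p$.

Choose $x_0$ with $f(x_0)=1$. Extend the primitive vector $y-qx_0$ to a basis of $\ker f$. Then $x_0$, $-y$ and the added vectors form a basis in which the operator is $\Phi_1(0,q)\oplus0$.

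Thus $L_1$ is similar to $\Phi_1(0,d+1)\oplus I_{d-1}$ in the first case, and to $\Phi_1(1,d)\oplus I_{d-2}\oplus(0)$ in the second. Taking $n$-fold Kronecker sums finishes the proof. ∎

## References

[ADGL] K. Archer, A. Diaz-Lopez, D. Glass, J. Louwsma, *Critical groups of arithmetical structures on star graphs and complete graphs*, arXiv preprint (January 2023).

[AL] Amichis Luengo, *The Dancing Sand Theorem: the 2-part of the sandpile group of the hypercube, for every n*, Hexagon preprint (2026), hexagon:2610.00205v2.

[Ba] H. Bai, *On the critical group of the n-cube*, Linear Algebra Appl. 369 (2003), 251–261.

[BE] A. E. Brouwer, C. A. van Eijl, *On the p-rank of the adjacency matrices of strongly regular graphs*, J. Algebraic Combin. 1 (1992), 329–346.

[Ci] J. Cigler, *A curious class of Hankel determinants*, arXiv preprint (2018).

[CSX] D. B. Chandler, P. Sin, Q. Xiang, *The Smith group of the hypercube graph*, arXiv:1511.00272.

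[DGW] J. E. Ducey, J. Gerhard, N. Watson, *The Smith and critical groups of the square rook's graph and its complement*, arXiv:1507.06583.

[DJ] J. E. Ducey, D. M. Jalil, *Integer invariants of abelian Cayley graphs*, Linear Algebra Appl. 445 (2014), 316–325.

[Do] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993), 39–60.

[GMMY] J. Gao, J. Marx-Kuo, V. McDonald, C. H. Yuen, *Sandpile groups of Cayley graphs of* $\mathbb F_2^r$, arXiv:1912.06919.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

[JNR] B. Jacobson, A. Niedermaier, V. Reiner, *Critical groups for complete multipartite graphs and Cartesian products of complete graphs*, J. Graph Theory 44 (2003), 231–250.

[RS] *Rectangular sandpile rings and their p-primary structure*, arXiv:2612.16423.
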